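\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks,breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[section]

\begin{document}

\title[A Short Proof of the Odd-Girth Bound]{A Short Proof of the Odd-Girth Bound for Defective Edge Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $d$-defective chromatic index $\chi'_d(G)$ of a loopless multigraph $G$ is the minimum number of subgraphs of maximum degree at most $d$ into which its edges can be partitioned. Chen and Fiujlaali showed that, for odd $d$, a non-bipartite $G$ with maximum degree $\Delta(G)$ and odd girth $g_0(G)$ satisfies
\[
\chi'_d(G)\le\left\lceil\frac{g_0(G)\Delta(G)-1}{dg_0(G)-1}\right\rceil.
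\]
Their proof relies on several factor and coloring theorems, among them the Goldberg--Seymour theorem. We give a short proof that uses only Euler tours and Kempe changes. It treats all $d$ at once, and so also reproves Goldberg's odd-girth bound and the defective Shannon bound of Aboulker, Aubian, and Huang.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite loopless multigraph with maximum degree $\Delta(G)$, and let $k$ and $d$ be positive integers. A \textit{$(k,d)$-edge coloring} of $G$ assigns to each edge a color from $\{1,\ldots,k\}$ so that no color appears more than $d$ times at any vertex. The \textit{$d$-defective chromatic index} $\chi'_d(G)$ is the smallest $k$ for which such a coloring exists; in particular, $\chi'_1(G)$ is the chromatic index $\chi'(G)$. For non-bipartite $G$, we write $g_0(G)$ for the \textit{odd girth}, the minimum length of an odd cycle in $G$.

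Counting the edges at a vertex gives $\chi'_d(G)\ge\lceil\Delta(G)/d\rceil$. By results of Hakimi and Kariv~\cite{hakimi1986}, this is the exact value if $d$ is even or $G$ is bipartite. For the other cases, Chen and Fiujlaali obtained the following sharp bound, which is the subject of this paper.

\begin{theorem}[Chen and Fiujlaali~\cite{chen2026}]\label{main}
For every odd $d\ge1$ and every loopless non-bipartite multigraph $G$,
\[
\chi'_d(G)\le\left\lceil\frac{g_0(G)\Delta(G)-1}{dg_0(G)-1}\right\rceil.
\]
\end{theorem}

Theorem~\ref{main} unifies two extensions of Shannon's bound $\chi'(G)\le\lfloor3\Delta(G)/2\rfloor$~\cite{shannon1949}. The first is what one obtains by replacing $g_0(G)$ with $3$, and the second is a restatement of the case $d=1$.

\begin{theorem}[Aboulker, Aubian, and Huang~\cite{aboulker2022}]\label{aah}
For odd $d$, every loopless multigraph $G$ satisfies $\chi'_d(G)\le\lceil(3\Delta(G)-1)/(3d-1)\rceil$.
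\end{theorem}

\begin{theorem}[Goldberg; see~\cite{goldberg1984,stiebitz2012}]\label{gold}
If $G$ is a loopless non-bipartite multigraph, then $\chi'(G)\le\Delta(G)+1+\lfloor(\Delta(G)-2)/(g_0(G)-1)\rfloor$.
\end{theorem}

The proof of Theorem~\ref{main} in~\cite{chen2026} follows the factor method of~\cite{aboulker2022}. It reduces a minimal counterexample to a regular multigraph with at most one cut-edge, and then removes even factors to reach a special case with $d=3$. Along the way it uses Theorems~\ref{aah} and~\ref{gold}, theorems of K\"onig, Petersen, and Kano, and the Goldberg--Seymour theorem of Chen, Jing, and Zang~\cite{chen2025}.

Our proof uses none of these results; the only theorem it quotes is the existence of Euler tours. We prove the following local statement, from which Theorem~\ref{main} follows because a $2d$-regular subgraph of odd order has at least $g_0(G)$ vertices.

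\begin{theorem}\label{local}
Let $k,d\ge1$, and let $G$ be a loopless multigraph with $\Delta(G)<kd$ and no $(k,d)$-edge coloring. Then $G$ has a $2d$-regular subgraph $H$ of odd order such that
\[
\sum_{v\in V(H)}\bigl(kd-\deg_G(v)\bigr)\le k-2.
\]
\end{theorem}

For $d=1$, this is the classical fact behind Theorem~\ref{gold}: in a critical multigraph, an uncolored edge and an alternating path form an odd cycle whose vertices miss pairwise disjoint sets of colors. Our argument is an adaptation of that one. In particular, the device of moving a missing color along the cycle by Kempe changes belongs to Goldberg's recoloring technique; see~\cite{goldberg1984,stiebitz2012}. Recoloring along alternating trails has also been used for $f$-colorings, in which $d$ may depend on the vertex, by Hakimi and Kariv~\cite{hakimi1986}, by Nakano, Nishizeki, and Saito~\cite{nakano1988}, and in~\cite{stiebitz2012}. What we add is the observation that Goldberg's argument gives exactly the bound of Theorem~\ref{main} once the odd cycle is replaced by a whole two-colored component, which an Euler tour forces to be $2d$-regular.

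Section~\ref{pre} gives two lemmas on pairs of colors and recalls why the bound is sharp. In Section~\ref{main-result} we prove Theorems~\ref{local} and~\ref{main}, and we note a refinement for multigraphs of small edge multiplicity.

\section{Preliminaries}\label{pre}

From now on, multigraphs are finite and have no loops. The \textit{order} of $H$ is $|V(H)|$, and $\deg_H(v)$ is the number of edges of $H$ at $v$. Deleting edges never deletes vertices. In a $(k,d)$-edge coloring, a color is \textit{free} at $v$ if it appears fewer than $d$ times at $v$. We use Euler's theorem that a connected multigraph with all degrees even has an \textit{Euler tour}, that is, a closed walk traversing each edge exactly once.

The first lemma is standard. The alternating coloring in its proof goes back to Petersen~\cite{petersen1891}, and the doubling step is used in the same way in~\cite{aboulker2022}.

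\begin{lemma}\label{euler}
A connected multigraph $H$ with $\Delta(H)\le2d$ has a $(2,d)$-edge coloring, unless $H$ is $2d$-regular and has odd order.
\end{lemma}

\begin{proof}
If $H$ is $2d$-regular of even order, then $|E(H)|=d|V(H)|$ is even. Coloring the edges alternately along an Euler tour then puts each color exactly $d$ times at each vertex. If $H$ is not $2d$-regular, take two disjoint copies of $H$ and join the two copies of each vertex $v$ by $2d-\deg_H(v)$ edges. The resulting multigraph contains $H$ and is connected, $2d$-regular, and of even order, so the first case applies to it.
\end{proof}

The second lemma describes what prevents us from coloring one last edge.

\begin{lemma}\label{chain}
Let $G$ have no $(k,d)$-edge coloring, let $e=uv$ be an edge, and consider a $(k,d)$-edge coloring of $G-e$ in which $\alpha$ is free at $u$ and $\beta$ is free at $v$. In the subgraph formed by $e$ and the edges colored $\alpha$ or $\beta$, let $K$ be the component containing $e$. Then
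\begin{enumerate}
\item[(a)] $\alpha\ne\beta$, and $K$ is $2d$-regular of odd order;
\item[(b)] $\alpha$ appears exactly $d-1$ times at $u$ and is free at no other vertex of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The color $\alpha$ is not free at $v$, since otherwise we could give it to $e$. Thus $\alpha\ne\beta$. At each of $u$ and $v$, at most $2d-1$ edges are colored $\alpha$ or $\beta$, so $\Delta(K)\le2d$. Since $K$ contains every edge colored $\alpha$ or $\beta$ at its vertices, a $(2,d)$-edge coloring of $K$ with these two colors would combine with the colors outside $K$ to give a $(k,d)$-edge coloring of $G$. Hence Lemma~\ref{euler} gives (a).

By (a), the colors $\alpha$ and $\beta$ together appear $2d-1$ times at $u$ and $2d$ times at each vertex of $V(K)\setminus\{u,v\}$. Neither appears more than $d$ times at a vertex, and $\alpha$ is free at $u$ but not at $v$, so (b) follows.
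\end{proof}

Although it is not needed for the proof, we recall the example from~\cite{chen2026} showing that Theorem~\ref{main} is sharp. Let $d\ge1$ and $g\ge3$ be odd, and let $\Delta\ge2$. Give each edge of a $g$-cycle multiplicity $\lfloor\Delta/2\rfloor$ and, if $\Delta$ is odd, add one more copy of each edge of a maximum matching. This multigraph has maximum degree $\Delta$, odd girth $g$, and at least $(g\Delta-1)/2$ edges. A color can be used on at most $(dg-1)/2$ of them, so at least $\lceil(g\Delta-1)/(dg-1)\rceil$ colors are required.

\section{Proof of the main result}\label{main-result}

\begin{proof}[Proof of Theorem~\ref{local}]
We reserve two colors for a subgraph $H$ supplied by Lemma~\ref{chain}, and then count the other colors that are free on $H$.

Deleting edges cannot decrease the terms $kd-\deg_G(v)$, so we may assume that $G-e$ has a $(k,d)$-edge coloring for every edge $e$. Fix an edge $e$ and such a coloring. Since $\Delta(G)<kd$, each end of $e$ has a free color. By Lemma~\ref{chain}(a), after renaming these two colors as $1$ and $2$, we obtain a connected $2d$-regular subgraph $H$ of odd order that contains every edge colored $1$ or $2$ at its vertices.

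Call a $(k,d)$-edge coloring $\varphi$ of $G-E(H)$ \textit{admissible} if the colors $1$ and $2$ do not appear at any vertex of $H$. Restricting the coloring of $G-e$ gives one such coloring. For admissible $\varphi$ and $v\in V(H)$, let $\overline\varphi(v)$ be the set of colors in $\{3,\ldots,k\}$ that are free at $v$. This set is nonempty, because the degree of $v$ in $G-E(H)$ is $\deg_G(v)-2d<(k-2)d$.

For any edge $f$ of $H$, each component of $H-f$ contains an end of $f$ and so is not $2d$-regular. By Lemma~\ref{euler}, $H-f$ has a $(2,d)$-edge coloring. Therefore
\begin{equation}\label{extend}
\parbox{0.8\textwidth}{\itshape for every $f\in E(H)$, each admissible coloring extends to a $(k,d)$-edge coloring of $G-f$ that uses only the colors $1$ and $2$ on $H-f$.}
\end{equation}

\begin{claim}\label{size}
If $\varphi$ is admissible and $u\in V(H)$, then $|\overline\varphi(u)|=kd-\deg_G(u)$.
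\end{claim}

\begin{proof}[Proof of Claim~\ref{size}]
Take an edge $f=uv$ of $H$ and a color $\beta\in\overline\varphi(v)$, and extend $\varphi$ to $G-f$ by~\eqref{extend}. By Lemma~\ref{chain}(b), each $\alpha\in\overline\varphi(u)$ appears exactly $d-1$ times at $u$. The other colors in $\{3,\ldots,k\}$ appear $d$ times at $u$, so $\deg_G(u)-2d=(k-2)d-|\overline\varphi(u)|$.
\end{proof}

\begin{claim}\label{disjoint}
If $\varphi$ is admissible, then the sets $\overline\varphi(v)$, $v\in V(H)$, are pairwise disjoint.
\end{claim}

\begin{proof}[Proof of Claim~\ref{disjoint}]
Otherwise, choose an admissible $\varphi$, distinct vertices $u,w\in V(H)$, and a color $\alpha\in\overline\varphi(u)\cap\overline\varphi(w)$ so that the distance from $u$ to $w$ in $H$ is as small as possible. Let $f=uv$ be the first edge of a shortest $u$--$w$ path in $H$, and take $\beta\in\overline\varphi(v)$. Extend $\varphi$ to $G-f$ by~\eqref{extend}, and let $K$ be the component given by Lemma~\ref{chain} for $f$, $\alpha$, and $\beta$. Since $\alpha$ is free at $w\ne u$, part (b) of that lemma shows that $w\notin V(K)$. In particular, $w\ne v$.

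Now interchange $\alpha$ and $\beta$ on $K-f$. The edges of $K-f$ lie in $G-E(H)$ and include all edges colored $\alpha$ or $\beta$ at the vertices of $K$, so this Kempe change turns $\varphi$ into another admissible coloring. In the new coloring, $\alpha$ is free at $v$, because $\beta$ was, and $\alpha$ is still free at $w$, because $w\notin V(K)$. But $v$ is closer to $w$ than $u$ is, a contradiction.
\end{proof}

The sets $\overline\varphi(v)$ lie in $\{3,\ldots,k\}$, so the two claims give
\[
\sum_{v\in V(H)}\bigl(kd-\deg_G(v)\bigr)=\sum_{v\in V(H)}|\overline\varphi(v)|\le k-2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $g:=g_0(G)$, $\Delta:=\Delta(G)$, and $k:=\lceil(g\Delta-1)/(dg-1)\rceil\ge1$. The inequality $k(dg-1)\ge g\Delta-1$ rearranges to
\begin{equation}\label{slack}
g(kd-\Delta)\ge k-1.
\end{equation}
If $k=1$, then $\Delta\le d$ and one color suffices. If $k\ge2$, then $\Delta<kd$. Suppose that $G$ has no $(k,d)$-edge coloring, and let $H$ be given by Theorem~\ref{local}. A regular bipartite multigraph of positive degree has parts of equal size, and hence has even order. Thus $H$ contains an odd cycle, and $|V(H)|\ge g$. It follows that
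\[
g(kd-\Delta)\le\sum_{v\in V(H)}\bigl(kd-\deg_G(v)\bigr)\le k-2,
\]
contrary to~\eqref{slack}.
\end{proof}

The odd girth entered only as a lower bound on $|V(H)|$, and any other lower bound serves equally well.

\begin{corollary}\label{multiplicity}
Let $d$ be odd, let $G$ be a non-bipartite multigraph with at most $\mu$ edges between any two vertices, and let $n:=\max\{g_0(G),\,1+\lceil2d/\mu\rceil\}$. Then
\[
\chi'_d(G)\le\left\lceil\frac{n\Delta(G)-1}{dn-1}\right\rceil.
\]
\end{corollary}

\begin{proof}
Each vertex of a $2d$-regular subgraph $H$ of $G$ has at least $\lceil2d/\mu\rceil$ neighbors in $H$. So if $H$ has odd order, then $|V(H)|\ge n$, and the preceding proof applies with $n$ in place of $g$.
\end{proof}

For example, if $g_0(G)=3$, $\mu=2$, and $\Delta(G)=14$, then Theorem~\ref{main} gives $\chi'_3(G)\le6$, while Corollary~\ref{multiplicity} gives the exact value $\chi'_3(G)=5$.

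\end{document}
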